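\documentclass[fleqn,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\bottom}{\mathit{bottom}}
\newcommand{\carve}{\mathit{carve}}
\newcommand{\settle}{\mathit{settle}}
\newcommand{\work}{\mathit{work}}
\newcommand{\lsucc}{\mathit{lsucc}}
\newcommand{\lpred}{\mathit{lpred}}
\newcommand{\indeg}{\mathit{indeg}}
\newcommand{\outdeg}{\mathit{outdeg}}
\newcommand{\capa}{\mathit{cap}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\C}{\mathcal{C}}

\title{\sf An $O(\min\{n^2,\,m\log k\})$ Algorithm for\\ Stuttering Equivalence and Branching Bisimulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that stuttering equivalence on a Kripke structure with $n$ states and $m$ transitions can be computed deterministically in $O(m)$ space and $O(m\cdot\min\{\log 2k,\ \lambda\log\lambda\})$ time. Here $\lambda=\log(4n^2/m)$, and $k$ is the largest number of equivalence classes that carry the same label. In particular the time is $O(n^2)$, which is optimal in terms of $n$. Branching bisimulation with $k$ classes can be computed in $O(n+m\log 2k)$ time, and also in $O(|\Act|\,n^2)$ time, where $\Act$ is the set of actions.

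The best previous bound for both problems is $O(m\log n)$. Our algorithm always meets it, and takes $o(m\log n)$ time on Kripke structures with $m=n^{2-o(1)}$ or $k=n^{o(1)}$. For sparse structures with many classes we obtain no improvement.
\end{abstract}

\section{Introduction}
Stuttering equivalence \cite{BCG88} and branching bisimulation \cite{GlW96} identify states that have the same branching behaviour when unobservable steps are disregarded. Both are computed by partition refinement: states are kept in blocks, and a block is split as soon as some of its states are found to be inequivalent.

In \cite{GV90} this was done in $O(mn)$ time. For strong bisimulation, Paige and Tarjan \cite{PT87} had already reached $O(m\log n)$ by applying Hopcroft's rule \cite{Hop71} that only the smaller half of a split set is processed. Groote and Wijs \cite{GW16} obtained the same bound for stuttering equivalence; see \cite{GJKW17} for the journal version. It was extended to branching bisimulation with arbitrarily many actions in \cite{JGKW20}, and a simpler and practically faster algorithm with this complexity appeared in \cite{GJ25}. In these algorithms a state can be in the smaller half $\log n$ times, and each time its transitions are visited. For dense structures this gives $O(n^2\log n)$.

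Lower bounds of $\Omega((m+n)\log n)$ are known for partition refinement \cite{BBG17,GMV23}. They are proved on sparse structures with many equivalence classes. In this paper we show that the logarithmic factor can be reduced when the structure is dense or has few classes. Let $k$ be the largest number of equivalence classes with the same label, and put
\begin{equation}\label{eq:par}
\lambda=\log\frac{4n^2}{m},\qquad
\Lambda=\lambda\cdot\log\Bigl(2+\min\Bigl\{\lambda,\frac{\log n}{\lambda}\Bigr\}\Bigr),\qquad
H=\min\{\log 2k,\ \Lambda\}.
\end{equation}
Our main result, theorem~\ref{thm:main}, is an algorithm that uses $O(mH)$ time and $O(m)$ space. It does not need to know $k$. We always have $\Lambda=O(\log n)$ and $m\Lambda=O(n^2)$, and $\Lambda=o(\log n)$ if $m=n^{2-o(1)}$. For instance, if $m=n^2/\log^c n$ for a constant $c$, the time is $O(m\log\log n\,\log\log\log n)$. As far as we know, the bounds that depend on density are new even for strong bisimulation.

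The algorithm must move a state to a new block without visiting its transitions. We achieve this in three steps. First, we keep the bottom states of each block in groups, in such a way that states in different groups are known to be inequivalent. All splitting then reduces to one operation, which needs little information about the transitions. Second, we show that this information can be maintained while probing every entry of the adjacency matrix only a constant number of times. This gives an elementary $O(n^2)$ algorithm. Third, for the general bound we count the transitions into a large set of states in bulk, in less than constant time per transition.

Several ingredients come from earlier work. Bottom states are from \cite{GV90} and constellations from \cite{PT87}. Splitting a block by two alternating searches is from \cite{GW16,GJKW17}. Our groups are related to the four-way split of \cite{GJ25}, which also separates a block according to the kinds of bottom states that can be reached. The weighted form of Hopcroft's rule is the inequality of \cite{SKKMH}, from which the $O(m\log 2k)$ bound for strong bisimulation follows easily. Thorup \cite{Tho99} observed that visiting the edges inside smaller halves costs only $O(m\lambda)$. Our pointers to least successors resemble those used for arc consistency \cite{Bes94}. The bulk counting adapts the sharing of equal patterns \cite{ADKF70,FM95} and the partitioning of packed words \cite{CP10}.

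\section{Preliminaries}\label{sec:prelim}
We start with Kripke structures. Labelled transition systems are treated in section~\ref{sec:bb}. Logarithms have base $2$, and the machine model is the RAM with words of $\Theta(\log n)$ bits.

\begin{definition}[Kripke structure]
A \emph{Kripke structure} consists of a finite set $S$ of states, a relation ${\to}\subseteq S\times S$ in which every state has a successor, and a function $L$ that gives each state a label.
\end{definition}

We write $n=|S|\ge2$ and $m=|{\to}|$, so $n\le m\le n^2$. A \emph{label class} is a maximal set of states with the same label. The partition $\pi_0$ into label classes is part of the input. For $Q\subseteq S$ we write $s\to Q$ if $s$ has a successor in $Q$.

\begin{definition}[Divergence-blind stuttering equivalence]\label{def:dbs}
We denote by $\approx$ the largest symmetric relation on $S$ such that $s\approx t$ implies the following.
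\begin{enumerate}
\item $L(s)=L(t)$.
\item Every transition $s\to s'$ is matched by a path $t=t_0\to\cdots\to t_j$, with $j\ge0$, such that $s\approx t_i$ for $i<j$ and $s'\approx t_j$.
\end{enumerate}
\end{definition}

The relation $\approx$ is an equivalence. \emph{Stuttering equivalence} is obtained from it as in \cite{GW16}. One adds a state with a new label and a self-loop, gives every state on a cycle of equally labelled states a transition to it, and takes $\approx$ in the resulting structure. This takes $O(m)$ time and changes $H$ by at most a constant factor. So it suffices to compute $\approx$.

Equally labelled states on a common cycle of such states are equivalent, and can be merged in linear time \cite{GV90,GW16}. We do so, remove duplicate transitions, and then \emph{give every state a self-loop}, which does not affect $\approx$. We keep the original values of $n$ and $m$. The structure now has at most $2m$ transitions, and its states are numbers in $\{0,\ldots,n-1\}$. By bucket sorting we may assume that all adjacency lists are sorted.

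\section{Partitions and groups: a simple algorithm}\label{sec:simple}
We maintain a partition $\pi$ of $S$ into \emph{blocks} and a partition $\C$ into \emph{constellations}. Each constellation is a union of blocks and lies within a label class. We say that $\pi$ \emph{respects} $\approx$ if equivalent states are in the same block.

A transition $s\to t$ is \emph{inert} if $s\ne t$ and both states are in the same block. There are no cycles of inert transitions. We write $s\Rightarrow t$ if there is a path of zero or more inert transitions from $s$ to $t$. A \emph{bottom state} has no outgoing inert transition, and $\bottom(B)$ is the set of bottom states of block $B$. Every state reaches a bottom state by $\Rightarrow$. The \emph{signature} $\sig(A)$ of a state or set of states $A$ is the set of constellations into which $A$ has a transition.

The following lemma collects what we need about $\approx$.

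\begin{lemma}\label{lem:transfer}
Let $\pi$ respect $\approx$, and let $s\approx t$ be states in block $B$.
\begin{enumerate}
\item If $s\Rightarrow s'$, then $t\Rightarrow t'$ for some $t'\approx s'$.
\item If $s\to B'$ for a block $B'$, then $t\Rightarrow t'\to B'$ for some $t'$.
\item If $s$ is a bottom state and $t\Rightarrow t'$, then $s\approx t'$.
\item If $s$ and $t$ are bottom states, then $\sig(s)=\sig(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A path that matches an inert transition stays in $B$. Deleting its self-loops and using induction gives (1). In (2), use the self-loop of $t$ if $B'=B$. Otherwise the matching path is non-empty and stays in $B$ until its last step, which enters $B'$. For (3), apply (1) with $s$ and $t$ exchanged. Finally, (4) follows from (2).
\end{proof}

The bottom states of each block are partitioned into \emph{groups}. A block $B$ is \emph{settled} if it has a single group $G$ and $\sig(G)=\sig(B)$. The algorithm below refines constellations one at a time, and after each refinement it splits blocks until all are settled. It uses a positive weight $\omega(s)$ for each state, to be chosen later. The weight of a set is the sum of the weights of its states.

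\begin{center}
\begin{tabular}{|l|}
\hline
$\pi:=\pi_0$; $\C:=\pi_0$; group the bottom states of each block by signature;\\
$\work:=\pi$; $\settle$;\\
\textbf{while} some constellation $Q$ contains at least two blocks\\
\qquad let $X$ be the lighter of two blocks in $Q$; replace $Q$ by $X$ and $Y:=Q\setminus X$;\\
\qquad divide each group according to the new signatures;\\
\qquad $\work:=\{B\in\pi\mid X\in\sig(B)\}$; $\settle$;\\
\hline
\textbf{procedure} $\settle$\\
\qquad \textbf{while} $\work\ne\emptyset$\\
\qquad\qquad remove a block $B$ from $\work$ and choose a group $G$ in $B$;\\
\qquad\qquad \textbf{if} $G\ne\bottom(B)$ \textbf{then} $B:=\carve(B,\ \bottom(B)\setminus G)$;\\
\qquad\qquad \textbf{while} there is a $P\in\sig(B)\setminus\sig(G)$ \textbf{do} $B:=\carve(B,\ \{s\in B\mid s\to P\})$;\\
\hline
\textbf{function} $\carve(B,T)$\\
\qquad $R:=\{s\in B\mid s\Rightarrow t\text{ for some }t\in T\}$; $U:=B\setminus R$; replace $B$ by $R$ and $U$;\\
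\qquad put the states that have just become bottom states in new groups, by signature;\\
\qquad add $R$ to $\work$; \textbf{return} $U$;\\
\hline
\end{tabular}
\end{center}

We call an iteration of the main loop a \emph{round}. The two calls of $\carve$ in $\settle$ are of the \emph{first} and the \emph{second kind}. The main point in the correctness proof is that new bottom states never have to be compared with older ones.

\begin{lemma}\label{lem:correct}
The algorithm terminates after fewer than $n$ rounds and fewer than $n$ calls of $\carve$. The final blocks are the classes of $\approx$.
\end{lemma}
\begin{proof}
We prove three invariants.
\begin{enumerate}
\item[(a)] $\pi$ respects $\approx$.
\item[(b)] States in one group have equal signatures, and equivalent bottom states are in one group.
\item[(c)] Every block is settled, is in $\work$, or is the current block $B$ of $\settle$.
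\end{enumerate}
By lemma~\ref{lem:transfer}(4), grouping by signature does not separate equivalent states. So the invariants hold initially, and (a) and (b) survive the split of a constellation. A block without transitions into $X$ remains settled, so (c) survives too.

In a call of $\carve$ of either kind, $T\ne\emptyset$ and $\bottom(B)\setminus T=G$. Hence $R\ne\emptyset$ and $G\subseteq U$. No inert transition leads from $U$ to $R$, so $\bottom(U)=G$. Existing groups are not divided, and all new bottom states are in $R$. This also shows that the current block is settled when the inner loop of $\settle$ ends, which gives (c).

For (a), let $s\approx t$ and $s\Rightarrow s'\in T$. By lemma~\ref{lem:transfer}(1) there is a $t'\approx s'$ with $t\Rightarrow t'$. In a call of the second kind, lemma~\ref{lem:transfer}(2) gives $t'\in R$, so $t\in R$. In a call of the first kind, take a bottom state $t''$ with $t'\Rightarrow t''$. Then $s'\approx t''$ by lemma~\ref{lem:transfer}(3). By (b), $t''$ is in the group of $s'$, so $t''\in T$ and again $t\in R$.

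For (b), note that every new bottom state has a transition into $U$, whereas no old bottom state in $R$ has one. Lemma~\ref{lem:transfer}(2), applied to the new partition, shows that an old and a new bottom state are never equivalent.

Each round adds a constellation and each call of $\carve$ adds a block, which bounds their numbers. At the end $\C=\pi$ and all blocks are settled. If $s,t\in B$ and $s\to B'$, then $t$ inertly reaches a bottom state, and this state has a transition into $B'$. So being in the same block satisfies the conditions of definition~\ref{def:dbs}. Together with (a), this proves the claim.
\end{proof}

A group created at initialisation or by $\carve$ is \emph{fresh} until it has been processed in $\settle$. All other groups are \emph{old}. Every fresh group is processed before the current call of $\settle$ returns, and no group is chosen twice in one call. A state is in at most one fresh group during the whole run. If an old group $G$ is chosen in block $B$, then
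\begin{equation}\label{eq:old}
\sig(B)\setminus\sig(G)\subseteq\{X,Y\},
\end{equation}
because $B$ is part of a block that was settled at the start of the round. That block had a transition into $X$, so every state of $G$ has a transition into $X$ or $Y$.

When a block or constellation is split, the lighter part $Z$ gets a new name and the other part keeps the old name. We say that $Z$ is \emph{detached}. The next lemma bounds the cost of $\carve$ in terms of $Z$. We write $\iota(Z)$ for the number of inert transitions inside $Z$.

\begin{lemma}\label{lem:carve}
Suppose that $T$ can be enumerated in constant time per state, and that testing a non-bottom state $s$ for membership of $T$ takes time $\theta(s)$, where $1\le\theta(s)=O(\outdeg(s))$. Then $\carve(B,T)$ takes time $O(\iota(Z)+\sum_{s\in Z}\theta(s))$, apart from work that totals $O(m)$ over all calls.
\end{lemma}
\begin{proof}
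Each state keeps doubly linked lists of its incoming and outgoing inert transitions. Each block keeps its weight, its constellation and lists of its states and groups. We alternate the steps of two searches until one of them finishes.

The first search starts from $T$ and follows inert transitions backwards. It finds $R$ in time $O(|R|+\iota(R))$. The second search starts by accepting $G$. For each accepted state it increments a counter at every inert predecessor $s$. When this counter reaches the number of inert successors of $s$, the state $s$ is tested, and it is accepted if $s\notin T$. As inert transitions are acyclic, this search accepts exactly $U$. Besides transitions inside $U$, it only visits inert transitions from $R$ to $U$, which now cease to be inert. Besides states of $U$, it only tests states that now become bottom states. Both events happen at most once per transition or state, so they cost $O(m)$ in total.

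The time spent is at most twice the time that the search for $Z$ needs. Let $F$ be the part that was found. If $F$ is the heavier part, we obtain $Z$ by traversing $B$, in time $O(|F|+|Z|)$. We reset the marks and counters, and move the states and groups of $Z$ to a new block. Traversing the inert transitions of $Z$ then reveals those that cease to be inert, and hence the new bottom states.

To group these by signature, we make for each constellation that they reach a list of those that reach it, and refine by each list in turn. This takes time linear in their out-degrees, so $O(m)$ in total. The initial groups are formed in the same way.
\end{proof}

In calls of the first kind the lemma applies with $\theta=1$, since $T$ is the union of the other groups of $B$. It remains to maintain signatures, to find the constellations $P$, and to provide $T$ in calls of the second kind.

\section{Least successors: an $O(n^2)$ algorithm}\label{sec:quad}
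In this section all weights are $1$, and we store the adjacency matrix. Let $\lsucc(s,Q)$ be the least successor of $s$ in constellation $Q$, and let $\lpred(B,y)$ be the least predecessor of $y$ in block $B$. The value is $\infty$ if there is no such state. These tables can be maintained without counting transitions.

\begin{lemma}\label{lem:least}
The tables $\lsucc$ and $\lpred$ can be maintained in $O(n^2)$ total time.
\end{lemma}
\begin{proof}
Initialisation takes $O(n^2)$ time. When $Q$ is split into $X$ and $Y$, we compute in $O(n)$ time, for every $y\in Q$, the next larger element of $X$ and of $Y$. Consider a state $s$ and let $y=\lsucc(s,Q)$. If $y=\infty$, both new entries are $\infty$. Otherwise $y$ is the entry for the part containing $y$. In the other part we go through the elements $z>y$ in increasing order, probing whether $s\to z$, until we find a successor or run out of elements.

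Fix $s$ and $z$, and let $[z]$ be the current constellation of $z$. The value $\lsucc(s,[z])$ never decreases. The pair $(s,z)$ is only probed when this value is less than $z$, and afterwards it is at least $z$. So each pair is probed at most once. The other work is $O(n)$ per split. The table $\lpred$ is maintained symmetrically.
\end{proof}

\begin{theorem}\label{thm:quad}
The relation $\approx$ can be computed in $O(n^2)$ time and space.
\end{theorem}
\begin{proof}
We can afford $O(n)$ time for every round, every call of $\carve$ and every fresh group. The table $\lsucc$ gives the signatures of states. We also keep a table that records whether $Q\in\sig(B)$. This holds iff $\lsucc(s,Q)<\infty$ for some $s\in B$, and also iff $\lpred(B,y)<\infty$ for some $y\in Q$. By the first criterion the table is updated in $O(n)$ time when a constellation is split, and by the second when a block is split. Dividing the groups and forming $\work$ take $O(n)$ time per round.

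For a fresh group, we find $P$ or establish that there is none by inspecting all constellations. For an old group this takes constant time, by (\ref{eq:old}). At most $n$ old groups are chosen per round. The set $T$ is listed and marked in $O(n)$ time, so lemma~\ref{lem:carve} applies with $\theta=1$. Finally, $|Z|+\iota(Z)\le|Z|^2\le|R|\,|U|$. These products sum to less than $n^2$, since two states are separated at most once.
\end{proof}

\section{Detailed algorithm}\label{sec:detail}
We now implement the algorithm of section~\ref{sec:simple} in $O(mH)$ time and $O(m)$ space. Put $d=\lceil m/n\rceil$, $\rho=n^2/m$ and $\ell=\log n$. Thus $\lambda=\log 4\rho\ge2$ and $\Lambda\ge\lambda$.

\subsection{Weights}
We use the weights
\[
\omega(s)=d+\indeg(s)+\outdeg(s).
\]
The total weight $W$ is at most $6m$, and $|A|\le\omega(A)/d$ for every set $A$. A set is \emph{heavy} if its weight is at least $n$, and \emph{light} otherwise. A block is \emph{large} if its weight exceeds $d^2$, and \emph{small} otherwise. The first two statements of the next lemma apply to the splits of blocks and, separately, to those of constellations.

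\begin{lemma}\label{lem:weights}
\leavevmode
\begin{enumerate}
\item The detached sets have total weight at most $W\log k$. For every $a>0$, those with weight in $[a,2a)$ have total weight at most $W$.
\item There are $O(m/n)$ heavy detached sets. The light detached sets have total weight $O(mH)$.
\item The sets detached from large blocks have total weight $O(mH)$. The sets $Z$ detached from small blocks satisfy $\sum|Z|^2=O(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $0<x\le y$ we have $x\le(x+y)\log(x+y)-x\log x-y\log y$. Sum this over the splits inside a label class $C$. The sum telescopes to $\sum_E\omega(E)\log(\omega(C)/\omega(E))$, where $E$ ranges over the at most $k$ final classes in $C$. By concavity this is at most $\omega(C)\log k$. If two detached sets intersect, the later one is contained in the earlier one and has at most half its weight. So those with weight in $[a,2a)$ are disjoint.

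(2) At most $W/(2^in)$ detached sets have weight in $[2^in,2^{i+1}n)$. Summing over $i\ge0$ gives the first claim. The weights of light sets lie in $[d,n)$, which is covered by at most $\lambda$ ranges $[a,2a)$. So their total is at most $W\min\{\log k,\lambda\}$.

(3) As $W/d^2\le6\rho$, the interval $[d^2,W]$ is covered by $O(\lambda)$ such ranges. The sets of weight below $d^2$ that are detached from large blocks are themselves small blocks, so they are disjoint. With (1), this gives the first claim. A set detached from a small block has weight in $[2^{-i-1}d^2,2^{-i}d^2)$ for some $i\ge0$. Then $|Z|^2\le\omega(Z)^2/d^2\le2^{-i}\omega(Z)$, and the sum is at most $2W$.
\end{proof}

\subsection{Counting transitions in bulk}
We can afford to visit all transitions of a light detached set. For a heavy set $Z$ we instead compute the vector of numbers
\[
c_Z(s)=|\{y\in Z\mid s\to y\}|\qquad(s\in S).
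\]
Put $\mu=\max\{\lambda,\ell/\lambda\}$, so that $\Lambda=\lambda\log(2+\ell/\mu)$.

\begin{lemma}\label{lem:count}
After preprocessing in $O(m\Lambda)$ time and $O(m)$ space, the vector $c_Z$ of a set $Z$ with $2^in\le\omega(Z)<2^{i+1}n$, $i\ge0$, can be computed in time
\[
O\Bigl(n+\omega(Z)\,\frac{\lambda}{\max\{i,\mu\}}\Bigr).
\]
The same holds with all transitions reversed.
\end{lemma}
\begin{proof}
Write $w=\omega(Z)$. If $\max\{i,\mu\}<8\lambda$, we visit the incoming transitions of $Z$, in time $O(n+w)$. So assume $\max\{i,\mu\}\ge8\lambda$. Since $i\le\log(W/n)\le\ell+3$, this implies $8\lambda\le\ell+3$. Hence $n\ge2^{13}$, $\rho\le n^{1/8}$ and $d\ge n^{7/8}$.

\emph{Pieces.} Let $r$ be the power of two with $\rho\le r<2\rho$. A \emph{scale} is a power of two $q$ with $1\le q\le(\ell+3)/16$. Then $q\le d$ and $qr\le n$. Cover $\{0,\ldots,n-1\}$ by consecutive intervals of length $qr$. There are at most $2n/(qr)\le2d/q$ of them. Cut the predecessors of a state $y$ in each interval into consecutive \emph{pieces} of $q$ states, of which the last may be shorter. Then $y$ has at most $2\omega(y)/q$ pieces. The number of multisets with at most $q$ elements from one interval is
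\begin{equation}\label{eq:pieces}
\binom{qr+q}{q}\le(e(r+1))^q\le(16\rho^2)^q=4^{\lambda q}.
\end{equation}

\emph{Case $i\ge\mu$.} Let $q$ be the largest power of two that is at most $i/(8\lambda)$. In the preprocessing we give equal pieces the same number, by sorting them lexicographically in $O(m)$ time \cite{AHU74}. We store the piece numbers of each state, and for each number a reference to one occurrence. This takes $O(m/q)$ space. As $\mu\le i\le\ell+3$, only $O(\log(2+\ell/\mu))$ scales are needed. Together they take $O(m\Lambda)$ time and $O(m)$ space.

To compute $c_Z$, we count how often each number occurs among the pieces of the states in $Z$. This takes $O(w/q)=O(w\lambda/i)$ time. For each number that occurs, we then add its multiplicity to the entries of the at most $q$ states in that piece. By (\ref{eq:pieces}), each interval has at most $2^{i/4}$ distinct pieces. So this step takes $O(n2^{i/4})=O(w/i)$ time.

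\emph{Case $i<\mu$.} Now $\mu=\ell/\lambda\ge8\lambda$. Let $q$ be the largest power of two that is at most $\ell/(8\lambda)$. For each power of two $g\le qr$, define
\[
\capa(g)=q\ \text{ if } g\ge q,\qquad \capa(g)=q^2/g\ \text{ if } g<q.
\]
A \emph{$g$-packet} is a multiset of at most $\capa(g)$ elements of $\{0,\ldots,g-1\}$. It is \emph{full} if it has exactly that many. There are at most $4^{\lambda q}\le n^{1/4}$ different $g$-packets. For $g\ge q$ this follows from (\ref{eq:pieces}). For $g=q/x$ with $x>1$, their number is $\binom{g+\capa(g)}{g}\le(e(1+x^2))^{q/x}\le16^q\le4^{\lambda q}$.

We number the packets and tabulate two operations. The first inserts an element into a $qr$-packet that is not full. With it we convert every piece, relative to the start of its interval, into a packet, in $O(m)$ time. The second operation takes a $g$-packet, one half of $\{0,\ldots,g-1\}$, and a $(g/2)$-packet that is not full. It adds to the latter the elements of the former that lie in the given half, as offsets in that half. Since $\capa(g)\le\capa(g/2)$, the result can be returned as at most one full packet and one packet that is not full. There are $O(\log n)$ tables with $O(\sqrt n)$ entries each. An entry is computed in polylogarithmic time, so the tables are built in $O(n)$ time.

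To compute $c_Z$, we collect for each interval the packets of the pieces of $Z$ in it. Then we repeatedly halve all intervals. For each half we pass through the packets of the parent interval with the second operation. We output the full packets as they arise and the remaining packet at the end. When the intervals have length $1$, the sizes of the packets for $\{s\}$ add up to $c_Z(s)$.

Each packet is handled in constant time. We start with at most $2w/q$ packets, and for length $g<qr$ there are at most $w/\capa(g)+2n/g$. At most $\lambda$ of the lengths are at least $q$, and the terms $w/\capa(g)$ for $g<q$ sum to at most $w/q$. So the time is $O(n+w\lambda/q)=O(n+w\lambda/\mu)$.

The weights are symmetric in predecessors and successors, so the reversed case is the same.
\end{proof}

We apply this to the heavy sets that are detached during the algorithm.

\begin{lemma}\label{lem:allcounts}
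The vectors $c_Z$ of all heavy detached constellations, and the reversed vectors of all heavy detached blocks, can be computed as these sets arise in $O(mH)$ total time.
\end{lemma}
\begin{proof}
By lemmas~\ref{lem:weights} and~\ref{lem:count}, the total time including preprocessing is of order
\[
m\Lambda+n\cdot\frac mn+W\sum_{0\le i\le\ell+3}\frac{\lambda}{\max\{i,\mu\}}
=O\bigl(m\Lambda+m\lambda\log(2+\ell/\mu)\bigr)=O(m\Lambda).
\]
To obtain $O(m\log 2k)$ at the same time, we postpone the preprocessing. We count directly until the total weight of the heavy detached sets exceeds $m\Lambda$, and use lemma~\ref{lem:count} from then on. This total weight is at most $2W\log k$. If the switch takes place, then $\Lambda=O(\log k)$ and the time is $O(m\Lambda)=O(mH)$. Otherwise the time is $O(\min\{m\Lambda,W\log k\})$.
\end{proof}

\subsection{Data structures}\label{sec:data}
A \emph{bundle} is a pair $(s,Q)$ with $Q\in\sig(s)$, and a \emph{slice} is a pair $(B,Q)$ with $Q\in\sig(B)$. For each bundle and each slice there is a record with the number of its transitions. Each state has a doubly linked list of its bundles, and each block one of its slices. A split moves transitions from old records to new records for the detached set. An old record is deleted when its count becomes zero.

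\begin{lemma}\label{lem:records}
The records can be maintained in $O(mH)$ total time and $O(m)$ space. Within this time, each split yields a list of the new records, each paired with the old record from which it took its transitions.
\end{lemma}
\begin{proof}
The initial records are built by bucket sorting. A constellation that is heavy when it gets its name has two arrays, which give its bundles by state and its slices by block. A block that is heavy when it gets its name has an array that gives its slices by constellation. Whenever a record is created or deleted, the at most two arrays concerned are updated. There are $O(m/n)$ arrays of length $n$, by lemma~\ref{lem:weights}(2). Each transition also has pointers to its bundle and its slice.

Suppose a light constellation is detached. We visit its incoming transitions, move each to the new records, and set its pointers. If a light block is detached, we do the same for the slices of its outgoing transitions. A temporary pointer leads from each old record to the corresponding new one. By lemma~\ref{lem:weights}(2) this takes $O(mH)$ time in total, provided that the old record of a transition can be found in constant time.

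To find it, we use an array of the target constellation or, for a slice, of the source block. If there is no such array, we use the pointer of the transition, which is then up to date. Indeed, consider the last split that moved the transition to a new record. If it detached a light set, or if there was no such split, the pointer was set correctly. If it detached a heavy set, the source or target is still in a set with that name, and an array is available.

Suppose now that a heavy set $Z$ is detached. The set from which it is detached is heavy too, and has arrays. If $Z$ is a constellation, then for each $s$ with $c_Z(s)>0$ we look up the old bundle of $s$ and the old slice of its block, and transfer $c_Z(s)$ from each to the new record. If $Z$ is a block, then for each $y$ with a predecessor in $Z$ we transfer the number of these predecessors from the old to the new slice for the constellation of $y$. This takes $O(n)$ time per heavy set, so $O(m)$ in total. The vectors are provided by lemma~\ref{lem:allcounts}.

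At any time there are at most $2m$ bundles and $2m$ slices.
\end{proof}

In particular, only $O(mH)$ records are ever created.

To enumerate the sets $T$, we would like a list of the bundles that make up each slice. Moving these lists at every split is too expensive, so small blocks share them. We partition the states into \emph{regions}, which initially are the blocks. When a large block is split, its two parts become regions. When a small block is split, the regions do not change. Thus a large block is always a region by itself, and a small block lies in a region of weight at most $d^2$, which has at most $d$ states.

For each region $D$ and each $Q\in\sig(D)$ we keep a doubly linked list of the bundles $(s,Q)$ with $s\in D$. Each slice $(B,Q)$ points to the list for $Q$ and the region of $B$. The lists are updated as follows.
\begin{enumerate}
\item When a constellation $X$ is detached, deleted bundles are unlinked and new bundles are put in new lists. A temporary pointer in each region gives its list for $X$, and is also used to set the pointers of the new slices.
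\item When $Z$ is detached from a large block, all bundles of its states move to new lists, in time $O(\omega(Z))$. A temporary pointer in each constellation gives the new list, also for the new slices.
\item When $Z$ is detached from a small block, each new slice copies the pointer of the old one.
\end{enumerate}
Empty lists are deleted. By lemmas~\ref{lem:weights}(3) and~\ref{lem:records}, this takes $O(mH)$ time and $O(m)$ space.

\subsection{Finding and splitting the blocks}
We can now account for all steps of the algorithm.

\begin{theorem}\label{thm:main}
Stuttering equivalence and divergence-blind stuttering equivalence can be computed deterministically in $O(mH)$ time and $O(m)$ space, where $H$ is as in (\ref{eq:par}).
\end{theorem}
\begin{proof}
Correctness is lemma~\ref{lem:correct}. The records and lists of section~\ref{sec:data} are maintained within the stated bounds. We consider the remaining work.

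\emph{Starting a round.} We keep a list of the constellations with at least two blocks, so $Q$ and $X$ are found in constant time. The new slices give $\work$. The new bundles give the states with a transition into $X$, and such a state has a transition into $Y$ iff its old bundle survives. Among these states we move the bottom states into at most two subgroups of their group, and we discard empty groups. The time is proportional to the number of new records. Moreover, the number of iterations of the outer loop of $\settle$ is at most the number of initial blocks, plus the number of new slices, plus the number of calls of $\carve$. This is $O(mH)$.

\emph{Finding $P$ for an old group.} By (\ref{eq:old}), only $X$ and $Y$ have to be checked. During the round, each block keeps pointers to its slices for $X$ and $Y$. These are set and updated from the lists of lemma~\ref{lem:records}. A state of $G$ has a transition into $X$ iff it got a new bundle, and into $Y$ unless its old bundle was deleted. So each check takes constant time.

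\emph{Finding $P$ for a fresh group.} We mark the constellations in $\sig(G)$, using the bundles of one member. Over all fresh groups this takes $O(m)$ time. We then walk through the slices of $B$, passing the marked ones. An unmarked one gives $P$ and a call of $\carve$. If $U$ keeps the name of $B$, the marked slices survive because $G\subseteq U$, and we resume after the last slice that we passed. Otherwise we start again on the list of $U$, which consists of slices that have just been created. So the number of slices passed is at most $|\sig(G)|$ plus the number of slices created. In total this is $O(mH)$.

\emph{Splitting a large block.} In a call of the second kind, the list of the slice $(B,P)$ enumerates exactly $T$. We test a state by visiting its outgoing transitions. By lemma~\ref{lem:carve}, a call of either kind costs $O(\omega(Z))$. By lemma~\ref{lem:weights}(3), the total is $O(mH)$.

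\emph{Splitting a small block.} In a call of the second kind, the list of $(B,P)$ has at most $d$ entries. We traverse it to list and mark $T$. There are fewer than $n$ calls, so this takes $O(nd)=O(m)$ time in total. Lemma~\ref{lem:carve} now applies with $\theta=1$, and a call of either kind costs $O(|Z|+\iota(Z))=O(|Z|^2)$. By lemma~\ref{lem:weights}(3), the total is $O(m)$.
\end{proof}

\section{Application to branching bisimulation}\label{sec:bb}
A \emph{labelled transition system} (LTS) has a set $S$ of $n$ states, a set $\Act$ of actions that includes the internal action $\tau$, and $m$ transitions $s\xrightarrow{a}t$. We assume that the actions are numbered consecutively and that every action other than $\tau$ occurs.

\begin{definition}[Branching bisimulation]
\emph{Branching bisimilarity} is the largest symmetric relation $\sim$ such that, if $s\sim t$ and $s\xrightarrow{a}s'$, then either $a=\tau$ and $s'\sim t$, or there is a path $t\xrightarrow{\tau}\cdots\xrightarrow{\tau}t'\xrightarrow{a}t''$, with zero or more $\tau$-steps before the last step, such that $s\sim t'$ and $s'\sim t''$.
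\end{definition}

\begin{definition}[Embedding]
The \emph{embedding} of an LTS is the following Kripke structure. The states in $S$ all get one label. For $a\ne\tau$, each transition $s\xrightarrow{a}t$ is replaced by $s\to\langle a,t\rangle\to t$, where $\langle a,t\rangle$ is a state with label $a$. Each transition $s\xrightarrow{\tau}t$ becomes $s\to t$, and every state gets a self-loop.
\end{definition}

Two states of the LTS are branching bisimilar iff they are divergence-blind stuttering equivalent in the embedding \cite{DV95}; see \cite[section~6]{GW16} for this formulation. The self-loops are immaterial. This gives the following bounds.

\begin{theorem}\label{thm:bb}
Branching bisimilarity on an LTS with $k$ equivalence classes can be computed
\begin{enumerate}
\item in $O(n+m\log 2k)$ time and $O(n+m)$ space;
\item in $O(mH)$ time and $O(m)$ space, if $|\Act|$ is bounded and $m\ge n$, where $\lambda$ in (\ref{eq:par}) is taken to be at least $2$;
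\item in $O(|\Act|\,n^2)$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
The embedding has $O(n+m)$ states and transitions, and is built in linear time by bucket sorting. If $t\approx t'$, then $\langle a,t\rangle\approx\langle a,t'\rangle$. So each label class contains at most $k$ equivalence classes, and (1) follows from theorem~\ref{thm:main}. Under the assumptions of (2), the embedding has $\Theta(n)$ states and $\Theta(m)$ transitions, so the same theorem applies.

For (3) we use the algorithm of section~\ref{sec:quad}. Let $S_a$ be the class with label $a$, which has at most $n$ states. The states of $S_a$ only have transitions to and from $S\cup S_a$. We store the adjacency matrix and the tables only for the pairs of label classes $(S,S)$, $(S,S_a)$, $(S_a,S)$ and $(S_a,S_a)$. This gives $O(|\Act|\,n^2)$ entries, and the proof of lemma~\ref{lem:least} bounds the number of probes by the same quantity.

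Each label class has $O(n)$ splits and fresh groups. The work that took $O(n)$ time for each of these in section~\ref{sec:quad}, including the checks of old groups in a round, now takes $O(|\Act|\,n)$ time inside $S$ and $O(n)$ time inside each $S_a$. The products $|R|\,|U|$ sum to less than $n^2$ per label class. So the total is $O(|\Act|\,n^2)$.
\end{proof}

Bound (3) is optimal in terms of $|\Act|$ and $n$, as the input can have that many transitions. Strong bisimilarity is the special case in which there are no $\tau$-transitions.

\section{Open problems}
Theorem~\ref{thm:main} gives linear time if $m=\Omega(n^2)$ or if $k$ is bounded. If $m\le n^{2-\varepsilon}$ and $k\ge n^{\varepsilon}$ for a fixed $\varepsilon>0$, its bound is still $\Theta(m\log n)$. Whether $o(m\log n)$ is possible in that range remains open.

We have also not reached the bound $O(m\lambda)$. The extra factor $\Lambda/\lambda$, which is $O(\log\lambda)$, is due to lemma~\ref{lem:count} alone. It would disappear if $c_Z$ could be computed in $O(n+\omega(Z)\lambda/\log n)$ time after $O(m\lambda)$ preprocessing. Finally, the algorithms have not been implemented, and we make no claim about their speed in practice.

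\end{document}
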